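\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dotcup}{\mathbin{\dot{\cup}}}
\newcommand{\Trim}{\mathtt{Trim}}
\newcommand{\List}{\mathtt{List}}
\newcommand{\Sweep}{\mathtt{Sweep}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Constant delay enumeration of bipartite matchings in linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm which, starting from one perfect matching of a bipartite graph $G=(V,E)$, visits the set $\M$ of all perfect matchings with constant worst-case delay, in linear space and in total time $\Oh{|\M|+|V|+|E|}$.
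The best previous algorithm, due to Fink~\cite{fink}, has constant delay only in the amortized sense, and it uses $\Oh{|V|^2}$ space and initialization time.
As in that algorithm, a visited matching is given by the leaves of a binary tree.

Our bounds hold more generally for the orientations of an arbitrary graph with prescribed in-degrees.
They therefore also cover $0/1$ flows, bipartite subgraphs with prescribed degrees, and maximum bipartite matchings, for which the previous bound was $\Oh{|V|}$ per matching.
\end{abstract}

\section{Introduction}

A \emph{matching} of a graph $G=(V,E)$ is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers all vertices.
We study how much time and memory are needed to list the set $\M$ of all perfect matchings of a bipartite graph.

\medskip
\textbf{Optimization and Counting.}
One maximum matching of a bipartite graph can be found in time $\Oh{|E|\sqrt{|V|}}$ and linear space~\cite{hk}, or in time $|E|^{1+o(1)}$ by a flow computation~\cite{chen}.
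Determining $|\M|$ is \#P-complete~\cite{valiant}.

\medskip
\textbf{Enumeration.}
The \emph{delay} of an enumeration algorithm is the longest time between two consecutive visits, or between the last visit and termination.
Algorithms with constant delay are also called loopless~\cite{ehrlich}.
Constant \emph{amortized} time is a weaker guarantee, since it allows long periods without any output.
There are general methods for removing such periods.
Uno~\cite{uno03} keeps solutions in a queue, and Capelli and Strozecki~\cite{cs} run several copies of the algorithm at different positions.
Both methods increase the space by more than a constant factor in general.

\medskip
\textbf{Enumeration of Perfect Matchings.}
Itai, Rodeh and Tanimoto~\cite{irt} listed the perfect matchings of a bipartite graph in time $\Oh{|E|}$ per matching; see also Fukuda and Matsui~\cite{fm}.
Uno reduced the time per matching to $\Oh{|V|}$ in~\cite{uno97} and to $\Oh{\log|V|}$ in~\cite{uno01}.
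Fink~\cite{fink} obtained constant amortized time: his algorithm runs in total time $\Oh{|\M|+|V|^2+|E|^{1+o(1)}}$ and space $\Oh{|V|^2}$.
To our knowledge, this is the best bound so far.

Fink also observed that constant time is impossible if the visited matching has to be stored in an array, because any two perfect matchings may differ in many edges.
His algorithm provides a pointer to a \emph{visiting tree} instead.
This is a binary tree whose leaves are the edges of the matching and whose inner nodes have two children, so the matching can be read in time proportional to its size.
We use the same representation, and as usual the time spent reading a solution is not counted.
The model of computation is a RAM with words of logarithmic length.

\medskip
\textbf{Our Contributions.}
We make the delay constant in the worst case, reduce the space to linear, and remove the quadratic term from the running time.

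\begin{theorem}\label{thm:main}
Given a bipartite graph $G=(V,E)$ and one of its perfect matchings, all perfect matchings $\M$ of $G$ can be enumerated deterministically with delay $\Oh{1}$, in space $\Oh{|V|+|E|}$ and in total time $\Oh{|\M|+|V|+|E|}$.
\end{theorem}

The total time includes the preprocessing before the first visit, which moreover never exceeds $\Oh{|E|^2}$.
If the first matching is computed by~\cite{chen}, as in~\cite{fink}, the total time is $\Oh{|\M|+|E|^{1+o(1)}}$.

Theorem~\ref{thm:main} is a special case of a result on orientations.
Digraphs in this paper may have loops and parallel edges, and every edge, including a loop, has two \emph{directions}.
For a digraph $D$, let $\R(D)$ be the set of all orientations of its underlying graph in which every vertex has the same in-degree as in $D$.
Each direction of each edge may carry an item.
A visiting tree of an orientation has one leaf for each item carried by the directions it uses.

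\begin{theorem}\label{thm:orient}
Given a digraph $D$ with $m\ge1$ edges and no isolated vertex, the set $\R(D)$ can be enumerated deterministically with delay $\Oh{1}$, in space $\Oh{m}$ and in total time $\Oh{|\R(D)|+m}$.
The first visit takes place after $\Oh{m^2}$ steps.
\end{theorem}

\medskip
\textbf{Algorithmic Techniques.}
We use binary partition together with trimming, as do Uno~\cite{uno01} and Fink~\cite{fink}.
Several further ideas are taken from~\cite{fink}.
The recursion is paid for by the growth of a potential based on the cyclomatic number.
If forcing one edge does not increase the potential enough, one studies an acyclic graph of strong components and splits one of its cuts so that many components remain reachable on both sides.
The construction of trees in Lemma~\ref{lem:reroot} also follows that paper.

There are three new ingredients.
First, a centroid argument (Lemma~\ref{lem:cut}) shows that we can always either increase the potential or list most of it directly.
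This replaces the minimal edges, the case analysis and the union-product circuits of~\cite{fink}, and it works for arbitrary in-degrees.
Second, each of our splits is described by a single edge or has a part with at most half of the potential, which leads to linear space.
Third, we order the work so that long periods without output are caused only by rare decisions with a short description.
A second copy of the algorithm runs ahead and stores these decisions instead of solutions.

\medskip
\textbf{Extensions and Related Problems.}
Fink asked whether his approach extends to other classes of matchings.
Theorem~\ref{thm:orient} gives constant delay for several of them.

\begin{corollary}\label{cor:ext}
Given one of its members, each of the following families $\X$ can be enumerated with delay $\Oh{1}$, in space $\Oh{|V|+|E|}$ and in total time $\Oh{|\X|+|V|+|E|}$:
\begin{enumerate}
\item the $0/1$ flows of a digraph $(V,E)$ with a prescribed excess at every vertex,
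\item the spanning subgraphs of a bipartite graph $(V,E)$ with prescribed degrees,
\item the matchings of a given size, in particular the maximum matchings, of a bipartite graph $(V,E)$.
\end{enumerate}
\end{corollary}

The earlier bounds known to us are $\Oh{|V|}$ per maximum matching~\cite{uno97} and $\Oh{|V|+|E|}$ per flow~\cite{kss}; the latter allows arbitrary capacities.
Blind, Knauer and Valicov~\cite{bkv} enumerate orientations with prescribed degrees with delay $\Oh{m^2}$.
They mention constant amortized time as open even for planar graphs, and Theorem~\ref{thm:orient} achieves it for all graphs when solutions are given by visiting trees.

We do not settle the case of perfect matchings in non-bipartite graphs.
We also leave open whether the preprocessing time can be made linear.

\medskip
Section~\ref{sec:overview} describes the algorithm from the top and derives the theorems from lemmas, which are proved in the later sections.
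The appendix collects the notation.


\section{Overview of our algorithm}\label{sec:overview}

Throughout the paper, $m$ is the number of edges of the input digraph.
Our procedures \emph{report} solutions.
Only in Section~\ref{sec:delay} do we decide when a reported solution is visited.

\medskip
\textbf{Faces.}
Let $P$ be a set of edges of a digraph $D$.
The \emph{face} $(D,P)$ consists of the members of $\R(D)$ that agree with $D$ on $P$.
It is a copy of $\R(D-P)$, and any of its members can replace $D$ in its description.
The edges of $P$ are \emph{fixed}.
An edge is \emph{free} in a face if both of its directions occur there.

\medskip
\textbf{Potential.}
We regard an orientation as the $0/1$ vector of the edges in which it differs from some reference orientation.
The \emph{potential} $\Phi(\X)$ of a set $\X$ of orientations is the largest number of affinely independent vectors in $\X$.
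It does not depend on the reference, it is monotone, and
\begin{equation}\label{eq:rank}
\Phi(\X)\le|\X|,\qquad \Phi(\X\cup\X')\le\Phi(\X)+\Phi(\X').
\end{equation}
The potential of a face can be computed in linear time by Lemma~\ref{lem:ears}.

\medskip
\textbf{Labels and trimming.}
Every direction of an edge has a \emph{label}, which is a binary tree of items or is empty.
The digraph also has one \emph{common label}.
An orientation stands for the items in the common label and in the labels of the directions it uses.
The \emph{join} of two non-empty labels is a new node having them as children, and joining a label with the empty label leaves it unchanged.
A join takes constant time, and a node is never modified after its creation.

The function $\Trim$ converts a face $\F$ into a labeled digraph $D'$ with at most $3\Phi(\F)$ edges such that $\R(D')$ stands for the same solutions as $\F$; see Lemma~\ref{lem:trim}.
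We call such digraphs \emph{trimmed}, and we identify $\R(D')$ with $\F$.

\medskip
\textbf{Splits.}
Let $c=1/28$.
A \emph{split} of a face $\F$ with potential $\varphi$ is a partition of one of the following three kinds.
\begin{description}
\item[Edge split.] $\F=\F_1\dotcup\F_2$, where the faces $\F_1$ and $\F_2$ are given by the two directions of one free edge, and
\begin{equation}\label{eq:gain}
\Phi(\F_1)+\Phi(\F_2)\ge(1+c)\varphi.
\end{equation}
\item[Halving split.] $\F=\F_1\dotcup\F_2$, where the faces $\F_1$ and $\F_2$ satisfy~\eqref{eq:gain} and $\Phi(\F_1)\le\varphi/2$.
\item[Listing split.] $\F=\Li\dotcup\F_1$, where $|\Li|\ge\frac34\varphi$, and $\F_1$ is empty or is a face with $\Phi(\F_1)\le\varphi/2$.
\end{description}
Each new face is given by one of its members and by the additional edges it fixes, all of which are free in $\F$.
The set $\Li$ is given by a list of visiting trees.
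Note that~\eqref{eq:gain} implies $\Phi(\F_1)\ge c\varphi$ and $\Phi(\F_2)\ge c\varphi$.

Our main structural result, Lemma~\ref{lem:split}, finds a split of every face in linear time.

\medskip
\textbf{The basic recursion.}
The procedure $\List(D)$ receives a trimmed digraph and computes a split of $\R(D)$.
It reports $\Li$ if this is a listing split, and it calls $\List(\Trim(\F_i))$ for each face $\F_i$ of the split.
Apart from the recursion, a call takes time $\Oh{\Phi(\R(D))}$.
By Lemma~\ref{lem:sum}, these potentials add up to at most $2/c$ times the number of solutions.
Hence there is a constant $\gamma_0$ such that
\begin{equation}\label{eq:list}
\List(D)\text{ terminates within }\gamma_0|\R(D)|\text{ steps.}
\end{equation}
This already gives constant amortized time.

\medskip
\textbf{Space and delay.}
The recursion of $\List$ can be deep, and every level stores a digraph.
The procedure $\Sweep$ of Section~\ref{sec:space} creates a new level only when the potential has been halved, and otherwise it works in place.
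At an edge split, it runs $\List$ on both parts for $\Oh{m}$ steps.
If one run terminates, that part is reported at once.
Otherwise, both parts have more than $m$ members, and one of them is postponed.
We call this event a \emph{branching}.

Branchings are the only obstacle to a steady output.
Each of them takes $\Oh{m}$ steps to find, but only constant time to repeat once its edge is known.
In Section~\ref{sec:delay}, a \emph{scout} finds the branchings while staying up to $\Oh{m^2}$ solutions ahead of a \emph{follower}, which repeats them.
Only $\Oh{m}$ branchings lie between the two at any time.

\medskip
\textbf{Summary.}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Label every direction by its item, if it has one, and run $\Sweep(\Trim(\R(D)))$.
By Lemmas~\ref{lem:trim} and~\ref{lem:sweep}, this reports every member of $\R(D)$ exactly once, in time $\Oh{|\R(D)|+m}$ and space $\Oh{m}$.
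Lemma~\ref{lem:delay} turns the reports into visits with constant delay after $\Oh{m^2}$ steps of preprocessing, and it preserves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ext}]
Represent a $0/1$ flow of a digraph by reversing the edges it uses.
Two flows have the same excesses if and only if the resulting orientations have the same in-degrees.
Let the reversed direction of each edge carry that edge as its item.
After isolated vertices are discarded, Theorem~\ref{thm:orient} gives the first part of the corollary.

Direct all edges of a bipartite graph from its class $V_1$ to its class $V_2$.
Subgraphs with prescribed degrees are then the $0/1$ flows with prescribed excesses.
This gives the second part, and it gives Theorem~\ref{thm:main} when all degrees are one.
For the third part, add a source with edges to all of $V_1$ and a sink with edges from all of $V_2$, and give these edges no items.
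Matchings of size $k$ correspond bijectively to $0/1$ flows of value $k$.
\end{proof}


\section{Preliminaries}

Strong components can be found in linear time~\cite{tarjan}.
For a digraph $D$, let
\[
\mu(D)=\sum_K\bigl(|E(K)|-|V(K)|+1\bigr),
\]
where $K$ ranges over its strong components.
A \emph{circulation} is a real vector on the edges, of arbitrary signs, that satisfies flow conservation at all vertices.
The circulations of a connected graph $K$ form a space of dimension $|E(K)|-|V(K)|+1$.
Hence the circulations supported inside the strong components of $D$ form a space of dimension $\mu(D)$.

Let $\rho_D(X)$ be the number of edges entering a vertex set $X$.
It equals the sum of the in-degrees in $X$ minus the number of edges inside $X$.
In particular, orientations with the same in-degrees have the same function $\rho$.

The following facts are standard.

\begin{lemma}\label{lem:ears}
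Every digraph $D$ has the following properties.
\begin{enumerate}
\item An edge is free in $\R(D)$ if and only if it lies on a directed cycle of $D$.
\item The directed cycles of $D$ span a space of dimension $\mu(D)$, and $\Phi(\R(D))=\mu(D)+1$.
\item If $\mu(D)\ge1$, then a free edge $\pi$ with $\mu(D-\pi)=\mu(D)-1$ can be found in linear time.
\end{enumerate}
\end{lemma}
\begin{proof}
Reversing a set of edges preserves all in-degrees if and only if the set is an edge-disjoint union of directed cycles.
This proves the first claim.
With $D$ as the reference, it also shows that $\R(D)$ contains the zero vector and spans the same space as the directed cycles.
This space has dimension at most $\mu(D)$.

In a strong component $K$, choose a root and a spanning tree directed towards it.
Initially only the root is reached.
Repeatedly take an unused edge of $K$ with a reached tail, and extend it along the tree up to the first reached vertex.
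This path or cycle is the next \emph{ear}, and its vertices become reached.
The process uses all edges of $K$ in linear time.
Every ear has one more edge than new vertices, so there are $|E(K)|-|V(K)|+1$ ears.

The union of the first $i$ ears is strongly connected, so the $i$-th ear lies on a directed cycle that avoids all later ears.
These cycles are linearly independent, which proves the second claim.
For the third claim, let $\pi$ be an edge of the last ear of some component.
After deleting $\pi$, no edge of that ear lies on a directed cycle, while the union of the earlier ears remains strongly connected.
\end{proof}

The next lemma bounds the total cost of splitting.

\begin{lemma}\label{lem:sum}
Suppose that we split a face $\F$, then some of the resulting faces, and so on.
The sum $\Sigma(\F)$ of the potentials of all faces that are split is at most $(2|\F|-\Phi(\F))/c$.
\end{lemma}
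\begin{proof}
We use induction on $|\F|$.
The bound holds for an empty set and for a face that is not split, since the sum is then zero.
Let $\varphi=\Phi(\F)$.
For an edge split or a halving split, \eqref{eq:gain} gives
\[
c\,\Sigma(\F)\le c\varphi+2|\F|-\Phi(\F_1)-\Phi(\F_2)\le 2|\F|-\varphi.
\]
For a listing split, we have $\Phi(\F_1)\ge\varphi-|\Li|$ by~\eqref{eq:rank}, and $|\Li|\ge c\varphi$.
Therefore
\[
c\,\Sigma(\F)\le c\varphi+2(|\F|-|\Li|)-(\varphi-|\Li|)\le2|\F|-\varphi.\qedhere
\]
\end{proof}


\section{Networks and their potentials}\label{sec:networks}

In this section and the next one, we consider a face $\F$ with potential $\varphi\ge3$.
We delete the edges that are not free, joining the labels of their directions to the common label, and we delete isolated vertices.
Thus we may assume that $\F=\R(D)$ and that every connected component of $D$ is strongly connected.
The same then holds for every member of $\F$.

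Let $s$ and $t$ be distinct vertices of one component $K$.
A \emph{network} with source $s$ and sink $t$ is an orientation $H$ obtained from a member of $\F$ by reversing a directed path from $t$ to $s$.
This lowers the in-degree of $s$ by one and raises that of $t$ by one.
Hence the members of $\F$ are exactly the orientations obtained from $H$ by reversing a $0/1$ flow of value one from $s$ to $t$.
Such a flow may contain cycles.

Every non-empty proper subset $X$ of $V(K)$ has $\rho_D(X)\ge1$.
So $\rho_H(X)\ge1$ unless $s\in X$ and $t\notin X$.
No edge of $H$ enters the set of vertices of $K$ that are unreachable from $s$, or the set of vertices that reach $t$.
It follows that every vertex of $K$ is reachable from $s$ and reaches $t$ in $H$.

We only use networks with
\[
\iota:=\mu(H)<c\varphi.
\]
Let $\hat H$ be the acyclic digraph obtained from the component $K$ of $H$ by contracting its strong components.
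Edges inside strong components are deleted, and parallel edges are kept.
Let $\hat s$ and $\hat t$ be the vertices containing $s$ and $t$.
They are distinct, since otherwise $K$ would be strongly connected in $H$ and $\iota=\varphi-1$.
A \emph{route} is a path from $\hat s$ to $\hat t$ in $\hat H$.
Every vertex and every edge of $\hat H$ lies on a route.

For a subgraph $J$ of $\hat H$, let $p(J)=|E(J)|-|V(J)|+2$.
Comparing the definitions of $\mu(D)$ and $\mu(H)$ gives $\mu(D)-\mu(H)=|E(\hat H)|-|V(\hat H)|+1$, that is,
\begin{equation}\label{eq:p}
p(\hat H)=\varphi-\iota.
\end{equation}

Since $\hat H$ is acyclic, a $0/1$ flow of value one in $H$ induces a single route.
We call it the route of the corresponding member of $\F$.
Every route extends to a path from $s$ to $t$ in $H$, so it is the route of some member.

\begin{lemma}\label{lem:routes}
Let $J$ be a non-empty union of routes, and let $\X$ be the set of members of $\F$ whose route lies in $J$.
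Then $p(J)\le\Phi(\X)\le p(J)+\iota$.
\end{lemma}
\begin{proof}
Add an edge from $\hat t$ to $\hat s$ to $J$.
The result is strongly connected, and its directed cycles are the routes in $J$ closed by the new edge.
By Lemma~\ref{lem:ears}, they span a space of dimension $p(J)$.
All of them have value one on the new edge, so the routes in $J$ have affine dimension $p(J)-1$.

Take $H$ as the reference orientation.
Restriction to the edges of $\hat H$ is a linear map that sends $\X$ onto the routes in $J$, which proves the lower bound.
Differences of members of $\X$ span a space of circulations.
On this space, the kernel of the map consists of circulations supported inside the strong components of $H$.
It has dimension at most $\iota$, which proves the upper bound.
\end{proof}

We partition the vertices of $\hat H$ into three sets.
\begin{itemize}
\item $S$ consists of the vertices other than $\hat t$ that have exactly one path from $\hat s$.
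\item $T$ consists of the vertices outside $S$ that have exactly one path to $\hat t$.
\item $W$ consists of the remaining vertices.
\end{itemize}
These sets can be computed in linear time by counting paths up to the value two.
No edge enters $S$, and $S$ induces a tree directed away from $\hat s$.
No edge leaves $T$, and $T$ induces a tree directed towards $\hat t$.
Every vertex of $W$ has at least two paths from $\hat s$ and at least two paths to $\hat t$.
Let $\delta$ be the set of edges leaving $S$, and let $\delta_0\subseteq\delta$ consist of those that enter $T$.

Every route contains exactly one edge of $\delta$.
For a non-empty set $B\subseteq\delta$, let $\F_B$ be the set of members whose route contains an edge of $B$.
It is the face that fixes the edges of $\delta\setminus B$ as in $H$.
One of its members is obtained from $H$ by reversing a path from $s$ to $t$ through an edge of $B$.

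Let $W(B)$ be the set of vertices of $W$ lying on routes through $B$, and define
\[
g(B)=\sum_{v\in W(B)}\bigl(\deg^+_{\hat H}(v)-1\bigr).
\]
All terms of this sum are non-negative.
Let $J$ be the union of the routes through $B$, and write $p(J)=1+\sum_{v\ne\hat t}(\deg_J^+(v)-1)$.
The vertices of $J$ in $S$ form a tree and contribute $|B|-1$.
Those in $W$ contribute $g(B)$, and those in $T$ contribute zero.
Hence $p(J)=|B|+g(B)$, and Lemma~\ref{lem:routes} and~\eqref{eq:p} give
\begin{equation}\label{eq:B}
|B|+g(B)\le\Phi(\F_B)\le|B|+g(B)+\iota,
\qquad
|\delta|+g(\delta)=\varphi-\iota.
\end{equation}

\begin{lemma}\label{lem:middle}
If a network satisfies $\iota<c\varphi$ and $|\delta_0|<\frac34\varphi$, then an edge split or a halving split of $\F$ can be found in linear time.
\end{lemma}
\begin{proof}
Let $a$, $b$ and $i$ be the numbers of edges from $S$ to $W$, from $W$ to $T$, and inside $W$, respectively.
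Put $\lambda=a+b+i-|W|$.
Since $|\delta|=|\delta_0|+a$ and $g(\delta)=b+i-|W|$, equation~\eqref{eq:B} gives
\[
\lambda=\varphi-\iota-|\delta_0|>\bigl(\tfrac14-c\bigr)\varphi=6c\varphi.
\]
The properties of $S$, $T$ and $W$ stated after their definition are preserved if we reverse all edges and exchange $S$ with $T$.
We use only these properties, so we may assume that $a\le b$.

Call a vertex of $W$ \emph{initial} if no edge enters it from $W$.
An initial vertex has at least two paths from $\hat s$, so at least two edges enter it from $S$.
Every connected component of the subgraph induced by $W$ contains an initial vertex.
Thus there are at most $a/2$ such components, and $i-|W|\ge-a/2$.
This yields $\lambda\ge\frac32a$, and therefore
\[
g(\delta)=\lambda-a\ge\lambda/3>2c\varphi.
\]

Let $A_0$ contain exactly one edge entering each initial vertex, and let $A\subseteq A_0$ be non-empty.
Every vertex of $W$ is reachable from an initial vertex, and both $A_0$ and $\delta\setminus A$ contain an edge entering each initial vertex.
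Hence $g(A_0)=g(\delta\setminus A)=g(\delta)$.
By~\eqref{eq:B},
\[
\Phi(\F_A)+\Phi(\F_{\delta\setminus A})\ge|\delta|+g(\delta)+g(A)=\varphi-\iota+g(A).
\]
So the partition $\F=\F_A\dotcup\F_{\delta\setminus A}$ satisfies~\eqref{eq:gain} whenever $g(A)\ge2c\varphi$.

Start with $A=\emptyset$ and scan the edges of $A_0$.
Add an edge to $A$ if it increases $g(A)$, and stop as soon as $g(A)\ge2c\varphi$.
The increase is computed by a search in $W$ from the head of the edge that skips the vertices found by earlier searches.
A rejected edge finds only vertices that contribute zero, so the computed values are correct, and the threshold is eventually reached.
The scan takes linear time.

If the last edge $f$ increased $g(A)$ by at least $2c\varphi$, then $g(\{f\})\ge2c\varphi$.
In this case, the set $\{f\}$ gives an edge split, because $\F_{\{f\}}$ consists of the members in which $f$ is reversed.
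Otherwise, we have $|A|\le g(A)<4c\varphi$.
Then~\eqref{eq:B} gives $\Phi(\F_A)<9c\varphi<\varphi/2$, so $A$ gives a halving split.
\end{proof}


\section{Constructing a split}

If Lemma~\ref{lem:middle} does not apply to a network with $\iota<c\varphi$, then $\delta$ is a large cut.
We now move the source and the sink to the centers of its two sides.
After that, any edge on a remaining cycle gives an edge split.

\begin{lemma}\label{lem:cut}
Let the vertices of a component of $D$ be partitioned into $X$ and $Y$ so that $\rho_D(X)=1$.
Suppose that the set $\delta$ of all edges between $X$ and $Y$ satisfies $|\delta|\ge\frac34\varphi$.
Then an edge split of $\F$ or an acyclic network can be found in linear time.
\end{lemma}
\begin{proof}
Let the unique edge entering $X$ lead from $t_0$ to $s_0$.
By strong connectivity, $D[X]$ has a spanning tree directed away from $s_0$, and $D[Y]$ has a spanning tree directed towards $t_0$.
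Let the weight of a vertex be the number of its incident edges in $\delta$, so that each tree has weight $|\delta|$.
Choose a centroid $s$ of the first tree, that is, a vertex whose removal leaves subtrees of weight at most $|\delta|/2$.
Likewise, choose a centroid $t$ of the second tree.

Reverse the path from $t$ to $s$ formed by the two trees and the edge $t_0s_0$, and let $H$ be the resulting network.
In $H$, all edges of $\delta$ lead from $X$ to $Y$, the first tree is directed away from $s$, and the second tree is directed towards $t$.
If $H$ is acyclic, we return it.

Otherwise, let $e$ be an edge of a directed cycle $C$ of $H$.
We prove that $e$ gives an edge split.
The cycle contains no edge of $\delta$, so by symmetry we may assume that it avoids $Y$.
Let $H'$ be obtained from $H$ by reversing $C$.
Let $U$ and $U'$ be the sets of vertices of $X$ that are unreachable from $s$ in $H-e$ and in $H'-e$, respectively.

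We claim that $\rho_H(U\cup U')\le1$.
No edge enters $X$ in $H$ or in $H'$.
So only $e$ can enter $U$ in $H$, and only $e$ can enter $U'$ in $H'$.
Since $H$ and $H'$ have the same in-degrees, we get $\rho_H(U)\le1$ and $\rho_H(U')=\rho_{H'}(U')\le1$.
This proves the claim if $U'$ is empty.
If it is not, then a tree edge enters $U'$ in $H$, so $\rho_{H'}(U')=1$ and $e$ enters $U'$ in $H'$.
Thus the tail of $e$ in $H$ lies in $U'$, and $e$ does not enter $U\cup U'$ in $H$.
Every edge of $H$ entering $U\cup U'$ therefore enters $U'$, which proves the claim.

By the claim, all tree paths from $s$ to $U\cup U'$ share an edge.
Hence $U\cup U'$ lies in one of the subtrees left by removing $s$, and its weight is at most $|\delta|/2$.
So at least half of the edges $f\in\delta$ have their tail outside $U\cup U'$.
For such an edge $f$, both $H-e$ and $H'-e$ contain a path from $s$ to $t$ through $f$.
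Reversing these paths in $H$ and $H'$ gives two members of $\F$ that differ on $e$ and in which $f$ is the edge entering $X$.

Let $\F_1$ and $\F_2$ be the faces given by the two directions of $e$.
Every edge of $\delta$ is free, so it enters $X$ in a member of at least one of these faces.
We have shown that at least half of the edges do so in both faces.
Members with pairwise different edges entering $X$ are affinely independent.
Therefore $\Phi(\F_1)+\Phi(\F_2)\ge\frac32|\delta|\ge\frac98\varphi$, which implies~\eqref{eq:gain}.
\end{proof}

\begin{lemma}\label{lem:split}
A split of any face $(D,P)$ can be found in time linear in the size of $D$.
\end{lemma}
\begin{proof}
If $\varphi\le2$, then the face has exactly $\varphi$ members, because a line contains at most two $0/1$ vectors.
They are $D$ and possibly the orientation obtained by reversing a directed cycle of $D-P$.
We build their visiting trees and return a listing split with $\F_1=\emptyset$.
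For $\varphi\ge3$, we make the assumptions of Section~\ref{sec:networks} and proceed in four steps.

\smallskip
\textit{Step 1: The last ear.}
Find an edge $\pi$ as in Lemma~\ref{lem:ears}.
Let $D'$ be obtained by reversing a directed cycle through $\pi$, and let $\iota=\mu(D'-\pi)$.
The two faces given by $\pi$ have potentials $\varphi-1$ and $\iota+1$.
If $\iota\ge c\varphi$, they form an edge split.

Otherwise, let $\pi$ lead from $t$ to $s$ in $D'$.
Then $s$ is not reachable from $t$ in $D'-\pi$, and in particular $s\ne t$.
Indeed, if it were, deleting $\pi$ would preserve the strong components, and we would have $\iota=\varphi-2\ge c\varphi$.
Reversing $\pi$ alone in $D'$ thus gives a network $H$ in which $\pi$ lies on no directed cycle.
Hence $\mu(H)=\iota<c\varphi$.

\smallskip
\textit{Step 2: A network with few cycles.}
If $|\delta_0|<\frac34\varphi$ in this network, Lemma~\ref{lem:middle} gives a split.

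\smallskip
\textit{Step 3: A large cut.}
Otherwise, let $X$ be the union of the strong components that form $S$.
We have $\rho_H(X)=0$, $s\in X$ and $t\notin X$, so $\rho_D(X)=1$.
Since $|\delta|\ge|\delta_0|\ge\frac34\varphi$, Lemma~\ref{lem:cut} gives a split or an acyclic network.

\smallskip
\textit{Step 4: An acyclic network.}
Let $H$, $S$, $T$, $\delta$ and $\delta_0$ now refer to the acyclic network.
Here $\iota=0$ and $\hat H=H$, since any other component would contain a directed cycle.
If $|\delta_0|<\frac34\varphi$, we apply Lemma~\ref{lem:middle} again.
Otherwise, let $\Li=\F_{\delta_0}$.
The rest of $\F$ is empty or equals $\F_{\delta\setminus\delta_0}$, whose potential is at most $\varphi-|\delta_0|\le\varphi/4$ by~\eqref{eq:B}.

The set $\Li$ has exactly one member for each edge $uv\in\delta_0$.
In this member, the tree on $S$ is directed away from $u$, the tree on $T$ is directed towards $v$, the edge $uv$ is reversed, and all other edges are as in $H$.
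Lemma~\ref{lem:reroot} computes in linear time the joined labels of the two trees for all $u$ and $v$, and the joined labels of $\delta_0\setminus\{uv\}$ for all $uv$.
The labels of all remaining edges are joined with the common label once.
Each visiting tree then needs four further joins, and we obtain a listing split.
\end{proof}


\section{Trimming and visiting trees}

Trimming only has to shorten paths.
In particular, parallel edges are never merged.

\begin{lemma}\label{lem:trim}
A face $\F=(D,P)$ can be converted in linear time into a labeled digraph $D'$ with no isolated vertex and at most $3\Phi(\F)$ edges such that $\Phi(\R(D'))=\Phi(\F)$, and there is a bijection between $\F$ and $\R(D')$ that preserves the items.
\end{lemma}
\begin{proof}
Delete all edges that are not free, join the labels of their directions to the common label, and delete isolated vertices.
Every component is now strongly connected.

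Suppose that a vertex $v$ has exactly one incoming edge $uv$ and exactly one outgoing edge $vw$, and that these edges are distinct.
Every member reverses both of them or neither.
Replace them and $v$ by one edge $uw$, and label each of its directions by the join of the two corresponding labels.
This takes constant time and preserves the solutions, the value of $\mu$ and all other degrees.

When no such vertex remains, every component $K$ is a single loop or has minimum degree at least three, with loops counted twice.
In the second case, $|V(K)|\le\frac23|E(K)|$.
In both cases, $|E(K)|\le3(|E(K)|-|V(K)|+1)$, and the bound follows from Lemma~\ref{lem:ears}.
\end{proof}

A join always combines labels that come from disjoint sets of input edges.
So different visiting trees may share nodes, but each of them is a binary tree containing each of its items once.

\begin{lemma}\label{lem:reroot}
The following labels can be computed in linear time.
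\begin{enumerate}
\item Given labels $x_1,\ldots,x_k$, for every $i$ the join of all $x_j$ with $j\ne i$.
\item Given a tree with labeled directions, for every vertex $u$ the join of the labels of all directions pointing away from $u$. The same holds for the directions pointing towards $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, compute the joins of all prefixes and of all suffixes, and combine one prefix with one suffix for each $i$.

For the second part, root the tree.
Consider the directions pointing away from $u$.
Let $\alpha(u)$ be the join of their labels over the edges below $u$, and let $\beta(u)$ be the join over all other edges.
The labels $\alpha$ are computed from the leaves upwards, and $\beta$ is empty at the root.
Let $v_1,\ldots,v_k$ be the children of $u$, and let $x_j$ be the join of $\alpha(v_j)$ and the label of the direction from $u$ to $v_j$.
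Then $\beta(v_i)$ is the join of $\beta(u)$, the label of the direction from $v_i$ to $u$, and all $x_j$ with $j\ne i$.
By the first part, all $\beta(v_i)$ are obtained in time $\Oh{k}$.
The result for $u$ is the join of $\alpha(u)$ and $\beta(u)$.
Directions pointing towards $u$ are handled symmetrically.
\end{proof}


\section{Linear space}\label{sec:space}

The procedure $\Sweep(D)$ receives a trimmed digraph and sets $N=\Phi(\R(D))$.
It keeps a stack $P$ of fixed edges, which is initially empty and in which some edges are \emph{marked}.
The \emph{current face} is $\F=(D,P)$.
The procedure may replace $D$ by another member of $\R(D)$, but it never changes the direction of an edge on the stack.
It uses three operations.

\begin{description}
\item[Move.] To move to a face of a split of $\F$, replace $D$ by the given member of that face and push its additional fixed edges without marks.
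\item[Backtrack.] Pop edges until a marked edge $e$ has been popped. If there is no marked edge, the call ends. Otherwise, reverse a directed cycle of $D-P$ through $e$, and push $e$ without a mark.
\item[Race.] Given an edge split, run $\List(\Trim(\F_1))$ and $\List(\Trim(\F_2))$ in alternating steps, and store their solutions without reporting them. Stop when one of them terminates, in which case its face is the \emph{winner}, or when both have made $\gamma_0m$ steps.
\end{description}
Splits, trimming and races are computed on copies, so they do not change $D$ or $P$.
The procedure repeats the following \emph{round} until the call ends.

\begin{quote}
If $\Phi(\F)\le N/2$, then call $\Sweep(\Trim(\F))$ and backtrack.
Otherwise, compute a split of $\F$ and distinguish four cases.
\begin{enumerate}
\item \textit{Listing split.} Report $\Li$, call $\Sweep(\Trim(\F_1))$ if $\F_1\ne\emptyset$, and backtrack.
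\item \textit{Halving split.} Call $\Sweep(\Trim(\F_1))$ and move to $\F_2$.
\item \textit{Edge split whose race has a winner.} Report the solutions of the winner and move to the other face.
\item \textit{Edge split whose race has no winner.} Push the edge of the split with a mark.
\end{enumerate}
\end{quote}

A round that ends in Case~4 is a \emph{branching}.
By~\eqref{eq:list}, both faces of a branching have more than $m$ members.
The one containing $D$ becomes current, and the other one \emph{waits} until the marked edge is popped.

At the start of every round, the unreported members of $\R(D)$ are partitioned into the current face and one waiting face for each marked edge $e$.
The latter consists of the members that agree with $D$ on the edges below $e$ in the stack and differ from $D$ on $e$.
It is non-empty, so the cycle needed for backtracking exists by Lemma~\ref{lem:ears}, and backtracking makes this face current.
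Thus every round preserves the partition, by induction on $N$.

\begin{lemma}\label{lem:pops}
After a marked edge is popped, more than $m$ solutions are reported before the next marked edge is popped in any call, and before the call that popped it ends.
\end{lemma}
\begin{proof}
After the pop, a face with more than $m$ members becomes current.
The call cannot end, and no older marked edge can be popped, until this face has been reported completely.
If a newer marked edge is popped first, then the face that became current when it was pushed has been reported completely.
That face also has more than $m$ members.
\end{proof}

\begin{lemma}\label{lem:sweep}
A call $\Sweep(D)$ reports every member of $\R(D)$ exactly once, in time $\Oh{|\R(D)|}$ and space $\Oh{m}$.
Moreover, every round other than a branching takes time proportional to the number of solutions it reports, where its recursive call is included in both quantities.
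\end{lemma}
\begin{proof}
A branching fixes a new edge and every other round reports a solution, so the call terminates.
Correctness follows from the partition above.
Since $D$ has at most $3N$ edges, a round takes time $\Oh{N}$ apart from its recursive call and its race.

Every current face has potential at least $cN/2$.
Indeed, it is $\R(D)$, or it is one part of a split satisfying~\eqref{eq:gain} of a face with potential above $N/2$.
So the time $\Oh{N}$ of a round is $\Oh{\Phi(\F)}$.
The face $\F$ is split in this round or in the first round of its recursive call.
Hence each split face is charged by at most two rounds, and Lemma~\ref{lem:sum} bounds these costs over the whole recursion by $\Oh{|\R(D)|}$.

By~\eqref{eq:list}, a race with a winner takes time proportional to the number of solutions of the winner, and all winners are disjoint.
A race without a winner takes time $\Oh{m}$.
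Its marked edge is eventually popped, so there are at most $|\R(D)|/m$ such races by Lemma~\ref{lem:pops}.
This proves the time bound for the call.

A round other than a branching reports a face with potential at least $cN/2$.
By~\eqref{eq:rank}, it reports at least $cN/2$ solutions.
Together with the bounds for its race and its recursive call, this proves the statement on rounds.

A call stores its digraph, its stack, one split and the label nodes created in its present round.
These nodes are released at the end of the round.
Apart from races, this takes space $\Oh{N}$.
We have $N\le m+1$, and $N$ is at least halved by each recursive call, so all active calls take space $\Oh{m}$.
Only one race is active at a time, and it uses $\Oh{m}$ space because it makes $\Oh{m}$ steps.
\end{proof}


\section{Constant delay}\label{sec:delay}

We run two copies of $\Sweep(\Trim(\R(D)))$ on the input digraph, the \emph{scout} and the \emph{follower}.
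Both number their rounds, over all calls, in the order in which the rounds start.
At the end of each branching, the scout appends the number of the round and its edge to a queue called the \emph{log}.
At the start of each round, the follower compares the number of the round with the first entry of the log, if there is one.
If they agree, it removes the entry and pushes the edge with a mark, which takes constant time.
Otherwise, it executes the round in the usual way.

A branching changes nothing except for this push, so both copies go through the same rounds.
In the next lemma, we assume that each entry is written before the follower needs it.
The schedule in Lemma~\ref{lem:delay} guarantees this.

\begin{lemma}\label{lem:window}
There is a constant $\gamma$ with the following property.
Consider an interval of consecutive steps of one copy, and suppose that $r$ solutions are reported in it.
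Then the interval contains at most $r/m+\Oh{m}$ branchings.
Its length is at most $\gamma(r+m^2)$ for the scout and at most $\gamma(r+m)$ for the follower.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pops}, at most $r/m+1$ marked edges are popped in the interval.
All other marked edges pushed in it are on the stacks at its end, and the stacks hold $\Oh{m}$ edges in total.
This bounds the number of branchings.

The initial trimming takes $\Oh{m}$ steps.
Any two rounds are nested or disjoint in time.
The rounds that meet the interval without being contained in it form at most two nested chains, one at each end of the interval.
Along a chain, the value of $N$ is at least halved each time, and only the innermost round can contain a race.
So these rounds make $\Oh{m}$ steps outside their recursive calls.

Every other step belongs to a maximal round contained in the interval, and these rounds are disjoint.
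Those that are not branchings take $\Oh{r}$ steps in total by Lemma~\ref{lem:sweep}.
A branching takes $\Oh{m}$ steps for the scout and $\Oh{1}$ steps for the follower.
Adding these contributions gives both bounds.
\end{proof}

The remaining irregularity of the follower is absorbed by an output queue in the manner of Uno~\cite{uno03}, which now needs only linear length.

\begin{lemma}\label{lem:delay}
The scout and the follower can be scheduled so that the solutions reported by the follower are visited with delay $\Oh{1}$ after $\Oh{m^2}$ steps of preprocessing.
The total time is $\Oh{|\R(D)|+m}$ and the space is $\Oh{m}$.
\end{lemma}
\begin{proof}
The follower appends the root of each reported tree to an output queue, and the scout discards its solutions.
The \emph{lead} of a copy is the number of solutions it has reported minus the number of visits made so far.
The \emph{limit} is $m^2+m+2$ for the scout and $m+1$ for the follower.

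In the preprocessing, we run first the scout and then the follower until it terminates or its lead reaches its limit.
Then we repeat the following while the output queue is non-empty.
\begin{enumerate}
\item Remove the first tree from the output queue and visit it.
\item Run the scout for $\gamma$ steps, stopping early if it terminates or reaches its limit.
\item Do the same for the follower.
\end{enumerate}
The delay is constant, the preprocessing takes $\Oh{m^2}$ steps by Lemma~\ref{lem:window}, and the total time follows from Lemma~\ref{lem:sweep}.

\medskip
\textbf{Correctness of the schedule.}
Consider the scout at the end of one of its turns, and suppose that it has not terminated.
Let it have taken $k$ turns since its lead was last equal to its limit.
In these turns it made $\gamma k$ steps, so it reported at least $k-m^2$ solutions by Lemma~\ref{lem:window}, while $k$ visits took place.
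Its lead is therefore at least $m+2$.

Consequently, whenever the follower runs, the scout has terminated or has reported more solutions than the follower.
A branching reports nothing, so the scout has completed every branching that the follower starts.
Thus each log entry is available in time, and Lemma~\ref{lem:window} applies to the follower.
The same calculation now shows that the follower has lead at least one after each turn, unless it has terminated.
So the output queue is empty at the end of an iteration only when all solutions have been visited.

\medskip
\textbf{Space complexity analysis.}
The output queue holds at most $m+1$ roots.
The scout is $\Oh{m^2}$ reports ahead of the follower.
By Lemma~\ref{lem:window}, the log therefore holds $\Oh{m}$ entries, and the round numbers of the two copies differ by $\Oh{m^2}$.
Hence it suffices to store round numbers modulo a sufficiently large number of order $m^2$.

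It remains to keep a reported tree intact until its visit is over, although the follower may release its nodes earlier.
Between the report and the end of the visit, the follower reports at most $m+1$ solutions, so it makes at most $\gamma(2m+1)$ steps.
We keep its unused label nodes in a first-in first-out list, and releasing a node does not change its contents.
Since $\Oh{m}$ nodes are in use at any time, a pool of $\Oh{m}$ nodes ensures that this list always has more than $\gamma(2m+1)$ elements.
Every step allocates at most one node.
Thus a node released after the report is not reused before the visit is over.
\end{proof}

\appendix
\section{List of symbols}

\begin{description}
\item[$m$] The number of edges of the input digraph.
\item[$\R(D)$] The orientations with the same in-degrees as $D$.
\item[$(D,P)$] The face of the members of $\R(D)$ that agree with $D$ on $P$.
\item[$\Phi$, $\varphi$] The potential, and its value on the face being split.
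\item[$c=1/28$] The relative growth of the potential required in~\eqref{eq:gain}.
\item[$\mu(D)$] The sum of the cyclomatic numbers of the strong components of $D$.
\item[$\rho_D(X)$] The number of edges of $D$ entering $X$.
\item[$H$, $\hat H$, $\iota$] A network, its acyclic contraction, and $\mu(H)$.
\item[$S$, $T$, $W$] The tree at the source of $\hat H$, the tree at its sink, and the other vertices.
\item[$\delta$, $\delta_0$] The edges leaving $S$, and those leading from $S$ to $T$.
\item[$\F_B$, $g(B)$] The face of the members whose route meets $B\subseteq\delta$, and the contribution of $W$ to its potential in~\eqref{eq:B}.
\item[$N$] The potential of the digraph received by a call of $\Sweep$.
\item[$\gamma_0$, $\gamma$] The constants in~\eqref{eq:list} and in Lemma~\ref{lem:window}.
\end{description}

\end{document}
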